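\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Separatrices at Isolated Singularities]{The Existence of Separatrices at Isolated Singularities is Undecidable}
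\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A separatrix of a singular point of a differential equation is an invariant curve germ through this point. In the plane, one always exists by the theorem of Camacho and Sad; in higher dimensions, there may be none. We prove that no algorithm can tell which case occurs. To every Diophantine equation we attach a polynomial vector field with an isolated singularity which has a separatrix if and only if the equation is solvable in positive integers. The equivalence holds for formal, convergent and real separatrices, and it survives all perturbations of sufficiently high order. Hence the separatrix problem is undecidable in each dimension $n\geq39$, even in bounded degree, and the least multiplicity of a separatrix admits no computable bound. A second construction shows that for $n\geq40$ one also cannot decide whether a classical holomorphic solution passes through an isolated singularity. Our main tool is a class of extensions of vector fields which impose prescribed residue conditions on the separatrices and keep the singularity isolated.
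\end{abstract}

\maketitle

\section{Introduction}

The first question about a singular point of a differential equation is whether any solution passes through it. For a holomorphic vector field with an isolated zero at the origin of $\CC^n$, one thus asks for a \emph{separatrix}, i.\,e.\ a possibly singular germ of an invariant curve through the origin. The question goes back to Briot and Bouquet \cite{bb}. Camacho and Sad \cite{cs} proved that for $n=2$ a separatrix always exists. G\'omez-Mont and Luengo \cite{gml} found vector fields without separatrix for $n=3$, and Luengo and Olivares \cite{lo} did so for all $n\geq4$. These examples raise the problem of recognising the singularities which do have a separatrix.

The same problem arises in the effective theory of algebraic differential equations. Lange-Hegermann, Robertz, Seiler and Sei\ss{} \cite{lrss} showed that the singularities of an arbitrary polynomial system at a given order can be detected algorithmically. They name the local solution behaviour at the detected points as the next problem, and they suspect that it cannot be treated as generally and effectively. We prove that this suspicion is correct for the mere existence of a solution, and already in the classical situation of an isolated zero of a polynomial vector field on affine space.

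Several related decision problems have been settled. Denef and Lipshitz \cite{dl84} showed that the solvability of a system of algebraic ordinary differential equations in formal power series is decidable. For Puiseux series, algorithms are known if ramification and order are bounded in advance \cite{fm} and for autonomous systems of dimension one \cite{cfrs}. On the negative side, one cannot decide whether a general system has a non-zero power series solution (an observation of Singer) or a convergent one \cite{dl84,dl89}. Grigoriev and Singer \cite{gs} proved a corresponding result for series with real exponents. Recently, Korda \cite{korda} proved the undecidability of another local problem, Lyapunov stability.

From Singer's argument we take the idea of representing the unknowns of a Diophantine equation by constants of integration which act as exponents, as in $a'=0$, $xy'=ay$. However, such reductions rely on algebraic constraints and on side conditions like $y\neq0$, and none of these is available in the separatrix problem. Read as vector fields, the systems have non-isolated zeros and many trivial invariant curves. By contrast, every negative instance of the separatrix problem is a counterexample of the kind found in \cite{gml}. We therefore need a supply of such counterexamples that is rich enough to contain every unsolvable Diophantine equation.

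Our construction has two steps. First, we write down a scalar differential equation of order $\ell\geq4$ whose Newton polygon (in the sense of Fine and Cano \cite{fine,cano}) has an inner vertex at which the indicial polynomial vanishes for both adjacent slopes. This vertex acts as a barrier: solutions of low vanishing order do not exist, and on the remaining ones the equation behaves like a linear one. Coupling the equation to a given vector field, we can discard unwanted separatrices by residue conditions without losing the isolatedness of the zero. Second, we apply these extensions to an explicit triangular system of Riccati type whose separatrices depend on arbitrary exponents, and we force these exponents to be reciprocals of integers.

Our first main result, Theorem~\ref{thm:main}, attaches to a Diophantine equation in $\nu$ unknowns an isolated singularity in dimension $3\nu+12$ which has a separatrix if and only if the equation has a solution in positive integers. The same holds for all vector fields with the same jet of a sufficiently high order, so the phenomenon has finite codimension. It follows that the existence of a formal, of a convergent and of a real separatrix is undecidable in every dimension $n\geq39$ (Corollary~\ref{cor:main}). The separatrices arising here are in general singular curves. Our second main result, Theorem~\ref{thm:smooth}, treats smooth ones. It implies that the existence of a holomorphic solution of an initial value problem $x^3u'=F(x,u)$, $u(0)=0$, is undecidable even if $u=0$ is an isolated zero of $F(0,u)$ (Corollary~\ref{cor:smooth}).

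Section~\ref{sec:sep} translates separatrices into Puiseux series. Section~\ref{sec:ext} introduces the barrier and the extensions built from it. The two main results are proved in Sections~\ref{sec:dio} and \ref{sec:smooth}. Section~\ref{sec:ex} contains examples and Section~\ref{sec:concl} lists open questions. The three external results on which the proofs depend are stated in Appendix~\ref{sec:app}.

\section{Separatrices and Puiseux Series}\label{sec:sep}

We consider germs $v=\sum v_i\partial_{x_i}$ of holomorphic vector fields at $0\in\CC^n$ with $v(0)=0$ and denote by $\mm$ the maximal ideal of $\CC\{x\}$. The zero is isolated if and only if $\mm^\mu\subseteq\langle v_1,\dots,v_n\rangle$ for some $\mu$.

\begin{definition}
A \emph{formal separatrix} of $v$ is an irreducible formal curve whose primitive parametrisation $0\neq\gamma\in(\sigma\CC[[\sigma]])^n$ satisfies $v(\gamma)=\lambda\,d\gamma/d\sigma$ for some $\lambda\in\CC((\sigma))$. Its \emph{multiplicity} is the least order in $\sigma$ of a component of $\gamma$, and it is \emph{smooth} if the multiplicity is $1$. It is \emph{convergent} if $\gamma$ can be chosen convergent, and \emph{real} if $\gamma$ can be chosen convergent with real coefficients.
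\end{definition}

\begin{remark}
A quasi-linear system $x^qu'=F(x,u)$ defines an algebraic differential equation in the sense of \cite{lrss}. On the part $x\neq0$, its Vessiot distribution projects to the direction field of $v=x^q\partial_x+F\partial_u$ (cf.\ \cite{ss}). The formal separatrices of $v$ outside $x=0$ are the graphs of the Puiseux series solutions with $u(0)=0$. The smooth convergent separatrices transversal to $x=0$ are the graphs of the classical solutions with $u(0)=0$.
\end{remark}

The following consequence of the work of Denef and Lipshitz marks the decidable part of the problem (cf.\ \cite{fm}).

\begin{proposition}\label{prop:bounded}
Given a polynomial vector field $v$ over $\QQ$ and an integer $e$, one can decide whether $v$ has a formal separatrix of multiplicity at most $e$.
\end{proposition}

\begin{proof}
Such a separatrix exists if and only if for some $i$ and some $1\leq e'\leq e$ the equations $v_j(\gamma)\gamma_i'=v_i(\gamma)\gamma_j'$, $j\neq i$, have a solution with $\gamma_i=\sigma^{e'}$ and $\gamma_j=\sigma^{e'}w_j$, where $w_j\in\CC[[\sigma]]$. Now apply Theorem~\ref{thm:dl}.
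\end{proof}

We work with formal Puiseux series in a variable $\tau$ (later also $t$), normalised by $\ord\tau=1$ and $\ord0=\infty$. A series is \emph{small} if its order is positive. The symbols $O(\tau^\beta)$ and $o(\tau^\beta)$ stand for series of order $\geq\beta$ and $>\beta$, respectively, and $\CT f$ is the constant term of $f$. A \emph{time derivation} is a derivation $D=\delta\,d/d\tau$ with $\delta=\tau^2+o(\tau^2)$. Its \emph{residue} $\res D$ is the coefficient of $\tau^{-1}$ in $1/\delta$. With $(\alpha)_i=\alpha(\alpha+1)\cdots(\alpha+i-1)$ we have
\begin{equation}\label{eq:lead}
D^i\bigl(c\tau^\alpha+o(\tau^\alpha)\bigr)=c\,(\alpha)_i\,\tau^{\alpha+i}+o(\tau^{\alpha+i})\,.
\end{equation}

\begin{lemma}\label{lem:time}
Assume that $v$ has a nilpotent linear part and that $\mm^\mu\subseteq\langle v_1,\dots,v_n\rangle$. Then every formal separatrix can be written as a tuple $\gamma$ of small Puiseux series with $D\gamma=v(\gamma)$ for a time derivation $D$. The least order $\omega$ of a component of $\gamma$ satisfies $\omega>1/\mu$.
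\end{lemma}

\begin{proof}
Each $\gamma_i^\mu$ is a linear combination of the $v_j(\gamma)$ over $\CC[[\sigma]]$. Hence $\lambda\neq0$. Since $v(0)=0$, the order of $\lambda$ in $\sigma$ is at least $1$. If it were $1$, the leading coefficient of $\gamma$ would be an eigenvector of the linear part with a non-zero eigenvalue. Thus $\lambda=c\sigma^{a+1}+\cdots$ with $a\geq1$ and $c\neq0$, and $D=\lambda\,d/d\sigma$ is a time derivation for $\tau=ac\sigma^a$. The series $v_j(\gamma)=D\gamma_j$ have order at least $\omega+1$, so that $\mu\omega\geq\omega+1$.
\end{proof}

All coordinates of a separatrix share the same time derivation. The next lemma will therefore prevent two coordinates with different values of $j$ from being large simultaneously.

\begin{lemma}\label{lem:clock}
Let $D$ be a time derivation, let $q\geq1$ and $j\geq0$ be integers, and let $3<B\leq\infty$. If a small series $f$ satisfies $Df=f^{q+1}(1+jf^q)+O(\tau^B)$, then either $\ord f\geq B-1$, or
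\[
qf^q=\tau+o(\tau)\quad\text{and}\quad\res D=-j/q\,.
\]
\end{lemma}

\begin{proof}
Let $f=c\tau^\alpha+o(\tau^\alpha)$ with $c\neq0$ and $\alpha<B-1$. The lowest terms of the equation give $\alpha=1/q$ and $qc^q=1$. As $B>3$, we have $Df=f^{q+1}\bigl(1+jf^q+o(\tau)\bigr)$ and hence
\[
\frac1\delta=\frac{df/d\tau}{Df}=\frac{1}{f^{q+1}}\frac{df}{d\tau}-\frac jf\frac{df}{d\tau}+o(\tau^{-1})\,.
\]
The first summand is a derivative and has no residue. The second has residue $-j/q$.
\end{proof}

Finally, we need a criterion for convergence and for stability under perturbations. Let $\sigma=t^{1/e}$ and consider a system
\begin{equation}\label{eq:sys}
t^2\frac{dx}{dt}=F(x)\,,\qquad F_i\in\CC\{\sigma\}[x]\,.
\end{equation}
We call a solution $\gamma$ with components in $\sigma\CC[[\sigma]]$ \emph{Fuchsian} for integer weights $0\leq w_i\leq w$ if all series $t^{w_j-w_i-1}(\partial F_i/\partial x_j)(\gamma)$ have non-negative order. Their constant terms form the \emph{leading matrix} $A$.

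\begin{lemma}\label{lem:fuchs}
Let $\gamma$ be a Fuchsian solution of \eqref{eq:sys}. Let $M\geq w+3$ be an integer which bounds the real parts of the eigenvalues of $A'=A-\diag(w_i)$ from above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The solution $\gamma$ converges.
\item If $F$ is polynomial in $(t,x)$ and $\ord\gamma_i\geq1$ for all $i$, then every holomorphic vector field $\tilde v$ with the same $2M$-jet as $t^2\partial_t+F\partial_x$ has a convergent separatrix. This separatrix is real if $\tilde v$ and $\gamma$ have real coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar\gamma$ consist of the terms of $\gamma$ of order less than $2M$ and substitute $x_i=\bar\gamma_i+t^{M+w_i}\eta_i$. The defect $F(\bar\gamma)-t^2d\bar\gamma/dt$ and all terms which are non-linear in $\eta$ are multiples of $t^{2M}$ in $\CC\{\sigma,\eta\}$. The Jacobian matrices of $F$ at $\bar\gamma$ and $\gamma$ agree modulo $t^{2M}$. We divide the $i$th equation by $t^{M+w_i+1}$. Since $2M-1>M+w+1$, the result is
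\begin{equation}\label{eq:bbform}
\sigma\frac{d\eta}{d\sigma}=e(A'-M)\eta+\sigma G(\sigma,\eta)
\end{equation}
with $G$ holomorphic. By Theorem~\ref{thm:bb}, this system has a unique power series solution with $\eta(0)=0$, and it converges. As $\gamma$ provides such a solution, (i) follows.

In (ii), write $\tilde v=(t^2+R_0)\partial_t+(F+R)\partial_x$. We must solve \eqref{eq:sys} with the right hand side $(F+R)/(1+R_0/t^2)$. After our substitution all coordinates are multiples of $t$, so $R_0$ and $R$ are multiples of $t^{2M+1}$. The right hand side thus changes by a multiple of $t^{2M-1}$, and we obtain again a system of the form \eqref{eq:bbform}. For real data, its solution is real by uniqueness.
\end{proof}

\section{Barrier Extensions}\label{sec:ext}

Fix an order $\ell\geq4$, put $m=\ell-3$, and define the differential polynomials
\[
Q(y)=m\,y^2y'''-(9m+4)\,yy'y''+(8m+16)\,(y')^3\,,\qquad\Phi(y)=Q(y)+y^{12}\,.
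\]
On Puiseux series, the prime denotes a time derivation $D$. By \eqref{eq:lead}, a series $y=c\tau^\alpha+o(\tau^\alpha)$ satisfies
\begin{equation}\label{eq:Q}
Q(y)=2c^3\alpha(3\alpha-1)(2\alpha-m)\,\tau^{3\alpha+3}+o(\tau^{3\alpha+3})\,.
\end{equation}
We study equations of the form
\begin{equation}\label{eq:barrier}
Ly=\Phi(y)+h\,,\qquad L=D^\ell+a_1D^{\ell-1}+\dots+a_\ell\,.
\end{equation}
In the next two lemmas, $h$ and the $a_i$ are Puiseux series with $a_i=c_i\tau^i+o(\tau^i)$ for constants $c_i$, which may vanish. Then $Ly=c\,\chi(\alpha)\tau^{\alpha+\ell}+o(\tau^{\alpha+\ell})$ with the \emph{indicial polynomial} $\chi(\alpha)=(\alpha)_\ell+\sum_ic_i(\alpha)_{\ell-i}$.

\begin{lemma}\label{lem:barrier}
Let $\kappa>m/2$. Assume that $\chi$ has no root in the interval $(0,\kappa)$ and that $\ord h\geq\kappa+\ell$. Then every small solution $y$ of \eqref{eq:barrier} satisfies $\ord y\geq\kappa$ and $\ord\Phi(y)\geq3\kappa+3$.
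\end{lemma}

\begin{proof}
Suppose that $0<\alpha=\ord y<\kappa$. Then $\ord Ly=\alpha+\ell<\ord h$ and $\ord y^{12}=12\alpha$. By \eqref{eq:Q}, we have $\ord Q(y)\geq3\alpha+3$, with strict inequality exactly for $\alpha=1/3$ and $\alpha=m/2$. Note that $1/3<m/2$. There are three cases.
\begin{itemize}
\item If $\alpha\leq1/3$, then $12\alpha<\ord Q(y)$ and $12\alpha\leq4<\alpha+\ell$.
\item If $1/3<\alpha<m/2$, then $\ord Q(y)=3\alpha+3$ is less than both $12\alpha$ and $\alpha+\ell$.
\item If $\alpha\geq m/2$, then $\alpha+\ell<\ord Q(y)$ and $\alpha+\ell\leq3\alpha+3<12\alpha$.
\end{itemize}
In each case exactly one of the four series $Ly$, $Q(y)$, $y^{12}$, $h$ has minimal order, which contradicts \eqref{eq:barrier}. The bound for $\Phi(y)$ follows from $12\kappa>3\kappa+3$.
\end{proof}

\begin{lemma}\label{lem:solve}
Let $\sigma=\tau^{1/e}$ and assume that $\delta$, $a_i$, $h$ and a further series $\bar y$ lie in $\CC[[\sigma]]$. Suppose that $\ord\bar y\geq\kappa>m/2$ and $L\bar y-\Phi(\bar y)-h=O(\tau^{\beta+\ell})$, where $\beta\geq\kappa$ is greater than all real roots of $\chi$. Then \eqref{eq:barrier} has a solution $y\in\CC[[\sigma]]$ with $\ord y\geq\kappa$. For real data, it can be chosen real.
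\end{lemma}

\begin{proof}
If the defect begins with $c\tau^{\alpha+\ell}$, subtract $c\tau^\alpha/\chi(\alpha)$ from $\bar y$. This changes $\Phi(\bar y)$ by a series of order at least $\alpha+2\kappa+3>\alpha+\ell$, so the order of the defect increases. Iteration yields $y$.
\end{proof}

\begin{definition}\label{def:ext}
Let $u$ be a polynomial vector field in the variables $x$, and let $a_1,\dots,a_\ell$ and $h$ be polynomials in $x$ vanishing at the origin. The \emph{barrier extension} of $u$ of order $\ell$ with these data is the vector field
\[
u+\sum_{i=0}^{\ell-2}y_{i+1}\partial_{y_i}+\Bigl(\Phi(y_0,y_1,y_2,y_3)+h-\sum_{i=1}^{\ell}a_iy_{\ell-i}\Bigr)\partial_{y_{\ell-1}}\,,
\]
where $y_i$ replaces the $i$th derivative in $\Phi$.
\end{definition}

Over $x=0$, the new components vanish only for $y_0^{12}=y_1=\dots=y_{\ell-1}=0$. Hence, if $u$ has an isolated zero with nilpotent linear part, then so has the extension. If small series $(\gamma,y_0,\dots,y_{\ell-1})$ satisfy the differential equations of the extension for a time derivation $D$ up to $O(\tau^B)$, then $y_i=D^iy_0+O(\tau^B)$, and $y=y_0$ satisfies \eqref{eq:barrier} with the coefficients $a_i(\gamma)$ and $h(\gamma)+O(\tau^B)$. Conversely, every small solution of \eqref{eq:barrier} lifts a solution $\gamma$ of $D\gamma=u(\gamma)$ to the extension.

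\begin{remark}\label{rem:fuchs}
Let $D=t^2d/dt$, $\ord a_i\geq i$ and $\ord y>m/2$. Then $\partial\Phi/\partial y_j$ has order greater than $\ell-j$ at $(y,Dy,\dots)$. Hence the first-order form of \eqref{eq:barrier} satisfies the Fuchsian condition for the weights $w_j=j$, and the leading matrix depends only on $\chi$. Furthermore, a solution of a block triangular system is Fuchsian as soon as the diagonal blocks satisfy the condition. One adds a constant to the weights in each block so that they exceed the weights of all blocks depending on it. The leading matrix is then block triangular with the given diagonal blocks.
\end{remark}

We use two kinds of barrier extensions. The \emph{guard} of a polynomial $g$ with $g(0)=0$ is the extension of order $4$ given by
\begin{equation}\label{eq:guard}
y''''-4g\,y'''=\Phi(y)+g^5\,.
\end{equation}

\begin{proposition}\label{prop:guard}
Let $g$ be a Puiseux series and $D$ a time derivation.
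\begin{enumerate}[label=\textup{(\roman*)}]
\item If $g=\tau+o(\tau)$, then no small series satisfies \eqref{eq:guard} up to $o(\tau^5)$.
\item If $\ord g>1$, then every small solution of \eqref{eq:guard} has order greater than $1$. If moreover $g,\delta\in\CC[[\sigma]]$, then a small solution exists in $\CC[[\sigma]]$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), we have $\chi(\alpha)=(\alpha)_3(\alpha-1)$. Lemma~\ref{lem:barrier} with $\kappa=1$ gives $\ord y\geq1$ and $\ord\Phi(y)\geq6$. Since $\chi(1)=0$, also $\ord Ly>5$. Thus nothing cancels the leading term of $g^5$. In (ii), we have $\chi(\alpha)=(\alpha)_4$ and $\ord g^5\geq\kappa+4$ for some $\kappa>1$. We apply Lemma~\ref{lem:barrier}, and Lemma~\ref{lem:solve} with $\bar y=0$ and $\beta=\kappa$.
\end{proof}

For the second kind, we assume that $t\neq0$ is a polynomial with $t(0)=0$ and $u(t)=t^2$. Let $f_1,\dots,f_\ell\in t^{-p}\CC[x]$ with $p\geq0$ be arbitrary. We put
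\[
K_i=\ell+2p+i\,,\qquad\chi(\alpha)=\prod_{i=1}^\ell(\alpha-K_i)\,,\qquad\chi_i(\alpha)=\frac{\chi(\alpha)}{\alpha-K_i}
\]
and expand $\chi(\alpha)=(\alpha)_\ell+\sum_ic_i(\alpha)_{\ell-i}$. The \emph{filter} of $f_1,\dots,f_\ell$ is the extension of order $\ell$ with
\begin{equation}\label{eq:filter}
a_i=c_it^i\,,\qquad h=t^\ell\sum_{i=1}^\ell\chi_i(t^{-1}u)\bigl(t^{K_i}f_i\bigr)\,.
\end{equation}
The derivation $t^{-1}u$ maps $t^a\CC[x]$ into $t^{a-1}\CC[x]$. As $K_i-p>\ell$, all iterated derivatives of $t^{K_i}f_i$ occurring in \eqref{eq:filter} are polynomials, and $h(0)=0$.

In the next proposition, $\gamma$ is a tuple of small Puiseux series in the variable $t(\gamma)$, which we denote again by $t$. From now on we write $\theta=t\,d/dt$. The conditions $\CT f_i(\gamma)=0$ below say that the forms $f_i\,dt/t$ have no residue on $\gamma$.

\begin{proposition}\label{prop:filter}
Let $D=t^2d/dt$ and $C=3\ell+2p+1$, and consider \eqref{eq:barrier} with the coefficients \eqref{eq:filter} evaluated at $\gamma$.
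\begin{enumerate}[label=\textup{(\roman*)}]
\item If $D\gamma=u(\gamma)+O(t^C)$ and a small series $y$ satisfies \eqref{eq:barrier} up to $O(t^C)$, then $\ord y\geq\ell$ and $\CT f_i(\gamma)=0$ for all $i$.
\item If $\gamma$ has components in $\CC[[t^{1/e}]]$, if $D\gamma=u(\gamma)$ and if $\CT f_i(\gamma)=0$ for all $i$, then \eqref{eq:barrier} has a solution $y\in\CC[[t^{1/e}]]$ with $\ord y\geq\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $L=t^\ell\chi(\theta)$. For a polynomial $f$, the chain rule gives $(t^{-1}u(f))(\gamma)=\theta\bigl(f(\gamma)\bigr)+O(t^{C-1})$. Hence $h(\gamma)=h_*+O(t^C)$ with
\[
h_*=t^\ell\sum_i\chi_i(\theta)\bigl(t^{K_i}f_i(\gamma)\bigr)\,,
\]
and $h(\gamma)=h_*$ in case (ii). Put $\kappa=\ell+p$. Then $\ord h_*>\kappa+\ell$ and $3\kappa+3>C>K_\ell+\ell$. Since $\chi_j(K_i)=0$ for $j\neq i$, the coefficient of $t^{K_i+\ell}$ in $h_*$ is $\chi_i(K_i)\CT f_i(\gamma)$, and $\chi_i(K_i)\neq0$.

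In (i), Lemma~\ref{lem:barrier} yields $\ord y\geq\kappa$ and $Ly=h_*+O(t^C)$. The series $Ly$ contains no term $t^{K_i+\ell}$, which proves the claim. In (ii), we can solve $L\bar y=h_*$ term by term with $\ord\bar y\geq\kappa$. The remaining defect $-\Phi(\bar y)$ is $O(t^C)$, so Lemma~\ref{lem:solve} applies with $\beta=K_\ell+1$.
\end{proof}

\section{Separatrices and Diophantine Equations}\label{sec:dio}

Each unknown of a Diophantine equation is represented by a pair of variables subject to
\begin{equation}\label{eq:XZ}
X'=tX+X^4(1+jX^3)\,,\qquad Z'=tZ+Z(X+Z)(1+jZ)\,,
\end{equation}
where $t'=t^2$ and the integer $j\geq1$ is the index of the unknown. For $t\neq0$, the quotients $\tilde b=X/t$ and $z=Z/t$ satisfy
\begin{equation}\label{eq:bz}
\theta\tilde b=t^2\tilde b^4(1+jt^3\tilde b^3)\,,\qquad\theta z=z(\tilde b+z)(1+jtz)\,.
\end{equation}
Thus $\tilde b$ is nearly a constant $b$, and $z$ is nearly a geometric series in $t^b$. Such a series contains the monomial $t$ only if $1/b$ is an integer. The next two lemmas make this precise.

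\begin{lemma}\label{lem:int}
Let $X$, $Z$ be small Puiseux series in $t$ which satisfy \eqref{eq:XZ} for $D=t^2d/dt$ up to $O(t^4)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\CT(X^3/t)$ is $0$ or $-2/3$. If it is $0$, then $X=bt+O(t^3)$ for some $b\in\CC$, and $\ord z\geq0$.
\item If $\CT(X^3/t)=0$ and $\CT(z/t)=1$, then $(b,\CT z)$ equals $(1/N,0)$ or $(-1/N,1/N)$ for a positive integer $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\theta X=X+X^4(1+jX^3)/t+O(t^3)$. If $\ord X<1$, then comparing lowest terms gives $\ord X=1/3$ and $\CT(X^3/t)=-2/3$. Otherwise $\CT(X^3/t)=0$. The equations \eqref{eq:bz} hold up to $O(t^2)$, so in this case $\tilde b=b+O(t^2)$. If $\ord z<0$, the two sides of the second equation would have the different orders $\ord z$ and $2\ord z$, because $tz=Z$ is small. This proves (i).

Write $z=z_0+\varepsilon$ with $z_0=\CT z$. The constant term of \eqref{eq:bz} gives $z_0(b+z_0)=0$. With $\beta=b+2z_0$ we obtain
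\begin{equation}\label{eq:eps}
\theta\varepsilon=\beta\varepsilon+\varepsilon^2+o(t)\,.
\end{equation}
By assumption, $\varepsilon$ contains the monomial $t$. Hence $\ord\varepsilon\leq1$, and \eqref{eq:eps} shows that $\ord\varepsilon=\beta$. Suppose that $\varepsilon$ contains an exponent $\alpha\leq1$ which is not an integer multiple of $\beta$, and take the least one. Then $t^\alpha$ occurs in $(\theta-\beta)\varepsilon$ but not in $\varepsilon^2$, a contradiction. Thus $\beta=1/N$. Finally, $\beta=b$ if $z_0=0$, and $\beta=z_0=-b$ otherwise.
\end{proof}

\begin{lemma}\label{lem:family}
Let $a$, $q$ be positive integers, $b=a/q$, and $t=t_0\sigma^q$ with $t_0>0$. For each $c\in\CC$, the system \eqref{eq:bz} has a convergent solution
\[
\tilde b=b+O(t^2)\,,\qquad z=c\,\sigma^a\exp\varphi(\sigma,c)\,,\qquad\varphi(0,c)=0\,,
\]
where $\tilde b$ is real and the Taylor coefficients of $\varphi$ are polynomials in $c$ with non-negative coefficients. It has the following properties.
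\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a=t_0=1$, then $\CT(z/t)=c^qb^{1-q}$.
\item If $a\geq2$, then there is $\rho_0>0$ such that, for all $c$, the function $z$ is holomorphic and bounded by $1$ on the disc $|\sigma|<\rho_0(1+|c|)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The initial value problem $d\tilde b/dt=t\tilde b^4(1+jt^3\tilde b^3)$, $\tilde b(0)=b$, is regular, and its solution has non-negative Taylor coefficients. So has $H(\sigma,z)=q\bigl((\tilde b+z)(1+jtz)-b\bigr)$, and $H(0,0)=0$. The equation for $z$ is satisfied if
\begin{equation}\label{eq:phi}
\frac{d\varphi}{d\sigma}=\frac1\sigma H(\sigma,c\sigma^a\exp\varphi)\,.
\end{equation}
This equation is again regular at $\sigma=0$, which proves the first assertions.

In (i), write $z=\sum_{k\geq1}z_kt^{kb}$ with $z_1=c$. Equation \eqref{eq:eps} gives $(k-1)bz_k=\sum_{0<i<k}z_iz_{k-i}$ for $k\leq q$, and hence $z_k=c^kb^{1-k}$ in this range.

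In (ii), choose $C_0$ with $|H(\sigma,z)|\leq C_0(|\sigma|+|z|)$ near the origin. Let $\rho=\rho_0(1+|c|)^{-1/2}$ with $\rho_0$ small. For $|\sigma|\leq\rho$ and $|\varphi|\leq1$, we have $|c\sigma^a\exp\varphi|\leq3|c||\sigma|^2\leq3\rho_0^2$. Thus the right hand side of \eqref{eq:phi} is bounded by $C_0(1+3|c|\rho)$. The product of this bound with $\rho$ is at most $C_0(\rho_0+3\rho_0^2)<1$. Picard iteration therefore gives the solution on the whole disc, with $|\varphi|\leq1$.
\end{proof}

Now let $P_1,\dots,P_r\in\CC[N_1,\dots,N_\nu]$ be polynomials of degree at most $d$, where $\nu,r\geq1$, and let $n\geq3\nu+r+11$. We define the polynomials
\[
\tilde P_i(b)=(b_1\cdots b_\nu)^dP_i(1/b_1,\dots,1/b_\nu)\,.
\]
Let $u$ be the vector field in the variables $t,X_1,Z_1,\dots,X_\nu,Z_\nu$ given by $t'=t^2$ and by \eqref{eq:XZ} for $j=1,\dots,\nu$. It has an isolated zero and no linear part. We extend it by the guards of
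\[
g_1=3\sum_jX_j^3\qquad\text{and}\qquad g_2=\sum_jZ_j
\]
and by the filter, with $p=\nu d+2$, of the functions
\begin{equation}\label{eq:list}
\sum_j\frac{X_j^3}{t}\,,\qquad\frac{Z_j}{t^2}-1\quad(1\leq j\leq\nu)\,,\qquad\sum_j\frac{Z_j}{t}\,,\qquad\tilde P_i\Bigl(\frac Xt\Bigr)\quad(1\leq i\leq r)\,.
\end{equation}
This list is padded with zeros to the length $\ell=n-2\nu-9$. The result is a polynomial vector field $v_P$ on $\CC^n$ with an isolated zero and a nilpotent linear part. Its degree is bounded in terms of $n$ and $d$. Its coefficients are affine functions, defined over $\QQ$, of the coefficients of the $P_i$.

\begin{theorem}\label{thm:main}
There is an integer $k$, computable from $n$, $\nu$ and $d$, such that for every holomorphic vector field $\tilde v$ with the same $k$-jet as $v_P$ the following statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P_1,\dots,P_r$ have a common zero in positive integers;
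\item $\tilde v$ has a convergent separatrix;
\item $\tilde v$ has a formal separatrix.
\end{enumerate}
If the $P_i$ and $\tilde v$ have real coefficients, then these statements are also equivalent to the existence of a real separatrix.
\end{theorem}

\begin{proof}
We first show that (i) implies (ii). Let $N$ be a common zero and $b_j=1/N_j$. For each $j$ we take the solution of Lemma~\ref{lem:family}(i) with $q=N_j$ and with the positive number $c$ for which $\CT(z_j/t)=1$. This gives a real solution of $u$ in powers of $t^{1/e}$, where $e=N_1\cdots N_\nu$. On it, all functions \eqref{eq:list} have constant term zero, and $g_1$, $g_2$ have order greater than $1$. By Propositions~\ref{prop:guard}(ii) and \ref{prop:filter}(ii), it lifts to a formal solution of $v_P$ all of whose components have order at least $1$. If the $P_i$ are real, the lift can be chosen real.

On this solution, the derivatives of the right hand sides of \eqref{eq:XZ} with respect to $X_j$ and $Z_j$, respectively, are $t+o(t)$ and $(1+b_j)t+o(t)$. By Remark~\ref{rem:fuchs}, the solution is Fuchsian for weights depending only on $n$ and $\nu$. The diagonal blocks of its leading matrix are the numbers $1$ and $1+b_j\leq2$ and three matrices determined by $\ell$ and $p$. Hence Lemma~\ref{lem:fuchs}(ii) applies with an integer $M$ computable from $n$, $\nu$ and $d$. For $k\geq2M$ it yields (ii) and the assertion on real separatrices.

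Clearly (ii) implies (iii), so it remains to deduce (i) from (iii). By the triangular form of $v_P$, the ideal of its components has codimension at most $\mu=2\cdot8^\nu\cdot12^3$ and thus contains $\mm^\mu$. We require that
\[
k\geq\mu(3n+2p+4)\,.
\]
By Nakayama's Lemma, the ideal of $\tilde v$ contains $\mm^\mu$, too. Let $\gamma$ be a formal separatrix of $\tilde v$, written as in Lemma~\ref{lem:time}. We denote its components by the names of the coordinates. Then
\begin{equation}\label{eq:approx}
D\gamma=v_P(\gamma)+O(\tau^B)\,,\qquad B=(k+1)\omega\,,\qquad k\omega>3n+2p+4\,.
\end{equation}
By Lemma~\ref{lem:clock}, either $\ord t\geq B-1$ or $t=\tau+o(\tau)$.

Suppose that $\ord t\geq B-1$. Then $DX_j=X_j^4(1+jX_j^3)+O(\tau^{B-1})$. By Lemma~\ref{lem:clock}, each index $j$ with $\ord X_j<B-2$ satisfies $\res D=-j/3$, so there is at most one. If there is one, then $g_1=\tau+o(\tau)$, which contradicts Proposition~\ref{prop:guard}(i). Thus $\ord X_j\geq B-2$ for all $j$, and $DZ_j=Z_j^2(1+jZ_j)+O(\tau^{B-2})$. The same argument with $g_2$ gives $\ord Z_j\geq B-3$ for all $j$. Now each of the three extensions reduces to an equation $D^{\ell'}y=\Phi(y)+O(\tau^{B-3})$ with $\ell'\in\{4,\ell\}$. Its indicial polynomial $(\alpha)_{\ell'}$ has no positive root, and Lemma~\ref{lem:barrier} gives $\ord y\geq B-3-n$. Hence all components of $\gamma$ have at least this order. This means that $k\omega\leq n+3$, contrary to \eqref{eq:approx}.

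Therefore $t=\tau+o(\tau)$, and we may expand $\gamma$ in powers of $t$ without changing any order. As $D=\bigl(t^2+O(t^B)\bigr)d/dt$, we have $t^2d\gamma/dt=v_P(\gamma)+O(t^{B-1})$. By Proposition~\ref{prop:filter}(i), all functions \eqref{eq:list} have constant term zero on $\gamma$. We use these conditions in turn, together with Lemma~\ref{lem:int}. The first one gives $\CT(X_j^3/t)=0$ and $X_j=b_jt+O(t^3)$ for all $j$. The next $\nu$ conditions show that $(b_j,\CT z_j)$ is $(1/N_j,0)$ or $(-1/N_j,1/N_j)$ with positive integers $N_j$. The condition $\sum_j\CT z_j=0$ excludes the second alternative. The last conditions say that $\tilde P_i(b)=0$, i.\,e.\ $P_i(N)=0$ for all $i$.
\end{proof}

\begin{corollary}\label{cor:main}
For each $n\geq39$ there is a number $d_n$ such that the following statements hold for the class of polynomial vector fields on $\CC^n$ with rational coefficients, degree at most $d_n$ and an isolated zero at the origin.
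\begin{enumerate}[label=\textup{(\roman*)}]
\item No algorithm decides the existence of a formal separatrix. The same is true for convergent and for real separatrices.
\item The vector fields with a formal separatrix form a complete recursively enumerable set.
\item No computable function of the vector field bounds the least multiplicity of a formal separatrix, if one exists.
\end{enumerate}
\end{corollary}

\begin{proof}
We represent the halting set by a polynomial $P(a,N_1,\dots,N_9)$ as in Theorem~\ref{thm:nine} and apply Theorem~\ref{thm:main} with $\nu=9$, $r=1$ and $\tilde v=v_{P(a,\cdot)}$. This reduces the halting problem to each of the three problems in (i). The set in (ii) is recursively enumerable by Proposition~\ref{prop:bounded}. By the same proposition, a bound as in (iii) would make it decidable.
\end{proof}

\section{Classical Solutions through Singular Points}\label{sec:smooth}

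In Theorem~\ref{thm:main}, the integers are stored in the ramification of a separatrix. For smooth separatrices we need a different mechanism, and by Proposition~\ref{prop:bounded} it must involve convergence. Smoothness will force an exponent to be an integer provided the corresponding series is non-zero, and convergence will force these series to be non-zero. The latter step rests on a classical criterion going back to \cite{bb}.

\begin{lemma}\label{lem:euler}
Let $E=\sum_{k\geq0}E_k\xi^k$ be convergent. The equation
\begin{equation}\label{eq:euler}
\xi^2\frac{dU}{d\xi}-U=\xi E
\end{equation}
has a unique Puiseux series solution. It is a power series $U=-E_0\xi+\cdots$, and it converges if and only if $S=\sum_kE_k/k!$ vanishes.
\end{lemma}

\begin{proof}
The homogeneous equation has no non-zero solution, as its two terms would have different orders. Comparing coefficients gives a power series solution with $U_0=0$ and $U_{k+1}=-k!\sum_{i\leq k}E_i/i!$. It diverges if $S\neq0$. If $S=0$, then $U_{k+1}=k!\sum_{i>k}E_i/i!$, and a bound $|E_i|\leq C_1R^i$ implies $|U_{k+1}|\leq C_1R^k\exp R$.
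\end{proof}

Let $P\in\QQ[N_1,\dots,N_\nu]$ with $\nu\geq2$ and $P(1,\dots,1)\neq0$, and let $n\geq3\nu+13$. We replace the coordinate $t$ by a coordinate $\xi$, put $t=2\xi^2$, and add a variable $W$. The vector field $u$ is now given by \eqref{eq:XZ} for $j=1,\dots,\nu$ and by
\begin{equation}\label{eq:W}
\xi'=\xi^3\,,\qquad W'=W(W-\xi+t+Z_1\cdots Z_\nu)\,.
\end{equation}
Again $u(t)=t^2$, and $u$ has an isolated zero and no linear part. We extend $u$ by the guards of
\[
g_1=3\sum_jX_j^3\qquad\text{and}\qquad g_2=\sum_jZ_j+W-\xi+\xi^2
\]
and by the filter of the functions
\begin{equation}\label{eq:list2}
\sum_j\frac{X_j^3}t\,,\qquad\frac{Z_j}t\quad(1\leq j\leq\nu)\,,\qquad\frac{2\xi W}t-1\,,\qquad P\Bigl(\frac{2X}t\Bigr)\,,
\end{equation}
padded with zeros to the length $n-2\nu-10$. We obtain a polynomial vector field $w_P$ on $\CC^n$ with rational coefficients, an isolated zero and a nilpotent linear part.

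\begin{theorem}\label{thm:smooth}
The vector field $w_P$ has a smooth convergent separatrix if and only if $P$ has a zero in positive integers. Every such separatrix is transversal to the hyperplane $\xi=0$.
\end{theorem}

\begin{proof}
We begin with two observations on solutions of $u$ with $\xi\neq0$ and $\ord Z_j>1$ for all $j$. Orders refer to $t$, and $D=t^2d/dt=\xi^3d/d\xi$. First, let $W\neq0$ be a small solution of \eqref{eq:W}. Then $DW/W$ has order $1$, so that $W=\xi+O(t)$. This in turn gives $DW/W=t/2+o(t)$, and \eqref{eq:W} shows that
\begin{equation}\label{eq:g2}
W=\xi-\xi^2+o(t)\,,\qquad\ord g_2>1\,.
\end{equation}
Second, if the $Z_j$ are convergent power series in $\xi$, then so is
\begin{equation}\label{eq:E}
E=\exp\int_0^\xi Z_1\cdots Z_\nu\,\frac{d\xi}{\xi^3}=\exp\int_0^\xi2^\nu\xi^{2\nu-3}z_1\cdots z_\nu\,d\xi\,.
\end{equation}
Equation \eqref{eq:W} is linear in $1/W$. Substitution shows that $W\neq0$ solves it if and only if $U=-\xi^2E/W$ solves \eqref{eq:euler}.

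Let $\gamma$ be a smooth convergent separatrix, written as in Lemma~\ref{lem:time}. Suppose that $\xi=0$ on $\gamma$. As in the proof of Theorem~\ref{thm:main}, now with $B=\infty$, all $X_j$ vanish and at most one $Z_j$ is non-zero. Since $\nu\geq2$, we get $DW=W^2$. Lemma~\ref{lem:clock}, used with $j=0$ for $W$, shows that at most one of $W,Z_1,\dots,Z_\nu$ is non-zero. If one is, then $g_2=\tau+o(\tau)$, contrary to Proposition~\ref{prop:guard}(i). If none is, then Lemma~\ref{lem:barrier} gives $\gamma=0$. Hence $\xi\neq0$.

We expand $\gamma$ in powers of $t$. By Proposition~\ref{prop:filter}(i), the functions \eqref{eq:list2} have constant term zero. With Lemma~\ref{lem:int}(i) we conclude that $X_j=b_jt+O(t^3)$, $\ord Z_j>1$, $W\neq0$ and $P(2b)=0$. By \eqref{eq:g2} and Propositions~\ref{prop:guard}(ii) and \ref{prop:filter}(i), the variables of the three extensions have order greater than $1$. Thus no coordinate has smaller order than $\xi$. Since $\gamma$ is smooth and convergent, it is transversal to $\xi=0$, and all coordinates are convergent power series in $\xi$.

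If some $Z_j$ were zero, then $E=1$ and $S=1$, and $W$ would diverge by Lemma~\ref{lem:euler}. So each $z_j$ is a non-zero small power series in $\xi$. Its order in $\xi$ is $2b_j$ by \eqref{eq:bz}. Hence $2b$ is a zero of $P$ in positive integers.

Conversely, let $N$ be such a zero. As $P(1,\dots,1)\neq0$, there is an index $i$ with $N_i\geq2$. For each $j$ we take the solution of Lemma~\ref{lem:family} with $\sigma=\xi$, $q=t_0=2$ and $a=N_j$. We choose the parameter $1$ for $j\neq i$ and a free parameter $c$ for $j=i$. The coefficients $E_k(c)$ of \eqref{eq:E} are polynomials in $c$ with non-negative coefficients. By Lemma~\ref{lem:family}(ii), after shrinking $\rho_0$, the function $E$ is bounded by a constant $C_1$ independent of $c$ on the disc of radius $\rho=\rho_0(1+|c|)^{-1/2}$. Cauchy's estimates give $|E_k(c)|\leq C_1\rho^{-k}$. Therefore $S(c)=\sum_kE_k(c)/k!$ is an entire function with
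\[
|S(c)|\leq C_1\exp\bigl((1+|c|)^{1/2}/\rho_0\bigr)\,.
\]
It is not constant, since $S(0)=1<S(1)$. A non-constant entire function of order less than $1$ has a zero, and we choose $c$ with $S(c)=0$.

By Lemma~\ref{lem:euler}, $W=-\xi^2E/U=\xi+\cdots$ is then a convergent solution of \eqref{eq:W}. On the resulting solution of $u$, the functions \eqref{eq:list2} have constant term zero, and $g_1$, $g_2$ have order greater than $1$. By Propositions~\ref{prop:guard}(ii) and \ref{prop:filter}(ii), the three extensions have small solutions in $\CC[[\xi]]$. These converge by Remark~\ref{rem:fuchs} and Lemma~\ref{lem:fuchs}(i), applied to each extension separately. As $\xi$ is a coordinate, we have found a smooth convergent separatrix.
\end{proof}

\begin{corollary}\label{cor:smooth}
For each $n\geq40$ there is a number $d_n$ with the following property. Consider the systems $x^3u'=F(x,u)$ in $n-1$ unknowns, where $F$ is polynomial over $\QQ$ of degree at most $d_n$ and $u=0$ is an isolated zero of $F(0,u)$. No algorithm decides whether such a system has a holomorphic solution with $u(0)=0$, and none decides whether $x^3\partial_x+F\partial_u$ has a smooth convergent separatrix.
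\end{corollary}

\begin{proof}
Let $P(a,N_1,\dots,N_9)$ represent the halting set. If $P(a,1,\dots,1)=0$, then $a$ belongs to this set. Otherwise we apply Theorem~\ref{thm:smooth} with $x=\xi$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
The barrier on its own gives a counterexample to the existence of separatrices which can be verified without blow-ups. Consider the vector field on $\CC^4$ corresponding to
\[
y''''=y^2y'''-13\,yy'y''+24\,(y')^3+y^{12}\,.
\]
Its only zero is the origin, and its linear part is nilpotent. By Lemma~\ref{lem:time}, a formal separatrix would give a non-zero small solution. But Lemma~\ref{lem:barrier} applies for arbitrarily large $\kappa$, so there is none.
\end{example}

\begin{example}
Let $\mathcal A$ be a recursively enumerable set of positive integers, represented by $P$ as in Theorem~\ref{thm:nine}. We apply Theorem~\ref{thm:main} to the two polynomials $P(N_0,N_1,\dots,N_9)$ and $N_0-a$, where $a\in\CC$. This yields a pencil $v_0+av_1$ of polynomial vector fields on $\CC^{43}$, each with an isolated zero at the origin, such that
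\[
v_0+av_1\text{ has a separatrix}\quad\Longleftrightarrow\quad a\in\mathcal A\,.
\]
For instance, there is a pencil whose members have a separatrix exactly if the parameter is a prime number.
\end{example}

\begin{example}
The formal and the convergent problem have the same answer in Theorem~\ref{thm:main}, but they differ in general. Extend the planar system $\xi'=\xi^3$, $W'=W(W-\xi+t)$ by the guard of $W-\xi+\xi^2$ and by the filter of order $4$ of $2\xi W/t-1$. As in the proof of Theorem~\ref{thm:smooth}, each formal separatrix satisfies $\xi\neq0$ and $W\neq0$. Lemma~\ref{lem:euler} then gives
\[
W=\xi\Big/\sum_{k\geq0}k!\,\xi^k\,,
\]
and this series does lift to both extensions. We obtain an isolated singularity in $\CC^{10}$ with smooth formal separatrices but without any convergent separatrix.
\end{example}

\section{Conclusions}\label{sec:concl}

The singularities of an algebraic differential equation can be detected by an algorithm \cite{lrss}, but no algorithm determines whether a solution curve passes through one of them, even at an isolated zero of a polynomial vector field. One may ask for a formal or a convergent curve and for a smooth or an arbitrary one. In dimensions $n\geq40$, all four problems are now settled. The existence of a smooth formal separatrix is decidable by the theorem of Denef and Lipshitz, and the other three problems are undecidable by Corollaries~\ref{cor:main} and \ref{cor:smooth}.

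We have not determined the least dimension in which undecidability occurs. Each unknown saved in Theorem~\ref{thm:nine} lowers our bounds by three; the recent eight unknowns theorem of Sun \cite{sun} gives undecidability in the dimensions $36$ and $37$. Dimension three, the first in which separatrices can be missing, is out of reach of our construction. It is also open whether the problems remain undecidable for quadratic vector fields.

Finally, Theorem~\ref{thm:smooth} searches for a convergent member in a family of formal solutions. It does not answer the question whether the convergence of one given formal solution of an algebraic ordinary differential equation can be decided.

\appendix

\section{Results from the Literature}\label{sec:app}

The first result is Matiyasevich's nine unknowns theorem, with a proof published by Jones \cite{jones}. We have shifted the unknowns by one.

\begin{theorem}[Matiyasevich]\label{thm:nine}
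For every recursively enumerable set $\mathcal A$ of positive integers there is a polynomial $P\in\ZZ[a,N_1,\dots,N_9]$ such that a positive integer $a$ lies in $\mathcal A$ if and only if $P(a,N)=0$ has a solution $N$ in positive integers.
\end{theorem}

The second result is \cite[Thm.~3.1]{dl84}.

\begin{theorem}[Denef--Lipshitz]\label{thm:dl}
There is an algorithm which decides whether a finite system of ordinary differential polynomial equations with coefficients in $\QQ[\sigma]$ has a solution with components in $\CC[[\sigma]]$.
\end{theorem}

The third is the version for systems of a theorem in \cite{bb}; see e.\,g.\ \cite[Chapt.~4]{iksy}.

\begin{theorem}[Briot--Bouquet]\label{thm:bb}
Let $G$ be holomorphic near the origin, and let $\Lambda$ be a constant matrix none of whose eigenvalues is a positive integer. Then the system $\sigma\,d\eta/d\sigma=\Lambda\eta+\sigma G(\sigma,\eta)$ has exactly one formal power series solution with $\eta(0)=0$, and this solution converges.
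\end{theorem}

\end{document}
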